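\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notations}
\newtheorem{vide}[prop]{}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\Fl}{\overline{\F}_\ell}
\newcommand{\kb}{\bar k}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sw}{\mathrm{Sw}}

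\begin{document}

\title[A finite criterion for the existence of $F$-isocrystals]{A finite criterion for the existence of tame overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the complement of a normal crossings divisor in a smooth projective variety over a finite field. We prove that the geometrically irreducible tame overconvergent $F$-isocrystals of given rank on $X$ correspond bijectively to the analogous local systems modulo $\ell$, for any prime $\ell$ above an explicit bound. Hence one finite \'etale cover decides whether an $F$-isocrystal on a hyperplane curve extends to $X$. We deduce an algorithm that lists these $F$-isocrystals, and their $\ell$-adic companions, with exact Frobenius polynomials. We then obtain a form of Drinfeld's gluing theorem that involves only a computable finite set of curves.
\end{abstract}

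\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex variety and $C\subset X$ a general curve cut out by hyperplanes. A local system on $C$ extends to $X$ if and only if it kills finitely many loops, which can be written down. The local systems of given rank on $X$ are therefore the solutions of a finite and explicit system of equations. Over a finite field, an $\ell$-adic analogue is Drinfeld's theorem \cite{Dr}: a compatible family of tame local systems on \emph{all} the curves of $X$ comes from $X$. This criterion has infinitely many conditions.

The aim of this work is to give a finite and explicit one, for $p$-adic as well as $\ell$-adic coefficients. We first explain where the question comes from.

Caro's d\'evissage \cite{Ca} reduces overholonomic $F$-complexes of arithmetic $\D$-modules to overconvergent $F$-isocrystals. By Kedlaya's semistable reduction theorem \cite{Ke11}, these become tame after an alteration. It remains to know which tame $F$-isocrystals exist. On a curve over a finite field, the irreducible ones correspond to cusp forms, by the theorems of L.~Lafforgue \cite{La} and Abe \cite{Ab}. In higher dimension no such description is available. Deligne proved that there are finitely many of given rank, up to twist \cite{EK}. Together with Drinfeld's theorem, his argument presents this set as the intersection of a decreasing sequence of finite sets. It does not say when the sequence has stopped decreasing, so it cannot certify that a given candidate exists.

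Here is what we prove. Let $X$ be the complement of a strict normal crossings divisor in a smooth projective variety over $\F_q$. Fix a rank $r$, a surface section of $X$, and a pencil of curves on it with a good member $C$. Let $\kappa$ bound $r$ and four elementary invariants of the pencil (\ref{presentation}). Put
\[
B=q^{\,q^{(2\kappa)^{35}}}.
\]
We consider geometrically irreducible tame objects of rank $r$, with determinant normalized at a rational point.

\begin{enumerate}
\item For every prime $\ell>B$, the overconvergent $F$-isocrystals on $X$, the $\ell$-adic local systems on $X$ and the local systems modulo $\ell$ on $X$ are in bijection (\ref{reduction}, \ref{isoc}).
\item An $F$-isocrystal or an $\ell$-adic local system on $C$ extends to $X$ if and only if the attached finite cover of $C$ does, for a single prime $\ell>B$ (\ref{extension}, \ref{isoc}).
\item There is an algorithm that lists these objects on $X$, computes their Frobenius polynomials exactly, and decides which have infinite monodromy (\ref{algorithm}).
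\item One can compute finitely many curves and points of $X$ on which it is enough to test Drinfeld's compatibility conditions (\ref{finitedrinfeld}).
\end{enumerate}

Thus an infinite object, whose Frobenius eigenvalues are Weil numbers at every point of $X$, is guaranteed to exist by one finite \'etale cover.

The closest earlier work is Cadoret's theory of weights with ultraproduct coefficients \cite{Cad}. It gives lifting and residual irreducibility statements of type (1) for all $\ell$ outside a finite set, which it does not determine. The new point in (1) is the explicit bound, and this is what turns a cover into a certificate. Two ideas in the proof are not ours. One is de Jong's lifting of local systems modulo $\ell$ on a curve \cite{dJ}, which rests on Gaitsgory's theorem \cite{Ga}. The other is the separation of weights modulo large primes, as in Gabber's work on torsion \cite{Gb}. We apply de Jong's theorem both on a member of the pencil and on its base. This controls the Frobenius eigenvalues on the obstruction space of $X$ without knowing that any lift to $X$ exists. For the computability of \'etale cohomology with finite coefficients, see Madore and Orgogozo \cite{MO}.

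These are effectivity theorems. They fall short of the main open question on the subject, raised in \cite{Dr}, which is whether all these objects are of geometric origin. We also do not treat wild ramification directly, and we do not claim that $B$ is optimal.

The paper has three parts. In the first, we bound the degrees of Frobenius eigenvalues on a curve and deduce a quantitative form of Weil~II modulo $\ell$. In the second, we prove that the obstructions to lifting vanish on $X$. In the last, we pass to $F$-isocrystals and prove the computability statements.

\bigskip
\noindent\textbf{Notations.}
The letter $k$ denotes a finite field with $q$ elements, of characteristic $p$, and $\kb$ an algebraic closure. The letter $\ell$ denotes a prime different from $2$ and $p$. We fix embeddings of $\overline\Q$ into $\Ql$ and $\Qp$. An algebraic number $\beta$ which is integral over $\Z[1/p]$ then has a reduction $\bar\beta\in\Fl$.

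A local system is a continuous representation of the \'etale fundamental group, with coefficients in $\Ql$ or $\Fl$. We write $F$ for the geometric Frobenius and $F_x$ for the Frobenius at a closed point $x$. The trace zero endomorphisms of $V$ form the local system $\End^0V$. On a variety with a chosen rational point $c$, we call $V$ \emph{normalized} if $\det(F_c\mid V)=1$. The genus of a curve is that of its smooth completion. Punctures are counted over $\kb$, and $\Sw$ is the sum of the Swan conductors at the punctures.

\section{Weights modulo $\ell$ on curves}

\subsection{Size of Frobenius eigenvalues}

In this subsection, $S$ is a smooth geometrically connected curve of genus $g$ over a finite field $\F_Q$, with a chosen point $c\in S(\F_Q)$. Its completion is $\overline S$.

\begin{vide}\label{lafforgue}
Let $V$ be a geometrically irreducible normalized $\Ql$-local system of rank $r$ on $S$. Its determinant has finite order by class field theory. By \cite[VI.9, VII.5, VII.6]{La}, $V$ is pure of weight $0$ and corresponds to a cuspidal automorphic representation of $\GL_r$ with the same conductor. This representation is unramified on $S$, and its Satake parameters are the Frobenius eigenvalues of $V$. It has a nonzero vector fixed by the principal congruence subgroup whose level is the conductor, and by the central id\`ele given by a uniformizer at $c$.
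\end{vide}

\begin{lemm}\label{count}
Let $N$ be an effective divisor of degree at most $\nu$, supported on $\overline S\setminus S$. The space of cusp forms for $\GL_r$ of level $N$ which are invariant under a uniformizer at $c$ has dimension at most
\[
h=Q^{5r^3(g+\nu+1)}.
\]
\end{lemm}

\begin{proof}
Such a form is a function on the vector bundles $\E$ of rank $r$ on $\overline S$ with a trivialization over $N$, taken modulo twisting by $\O(c)$. We count the points where it can be nonzero.

Let $\E'\subset\E$ be a step of the Harder--Narasimhan filtration at which the slope drops by more than $2g+\nu$. Serre duality gives $\mathrm{Ext}^1(\E/\E',\E'(-N))=0$. The constant term along the corresponding parabolic subgroup is an average over this group, so it equals the value of the form at $\E$. That value is therefore zero.

Suppose now that all the drops are at most $2g+\nu$. Twist $\E$ so that its smallest slope lies in $(2g-1,2g]$. Then $\E$ is globally generated, of degree at most $d=r^2(2g+\nu)$. Hence $\E^\vee$ is a subsheaf of $\O^r$ of colength at most $d$.

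The generating series of the subsheaves of finite colength of $\O^r$ is $\prod_{i=0}^{r-1}Z(Q^iT)$, where $Z$ is the zeta function of $\overline S$. For $j\geq2$, the Riemann hypothesis gives
\[
Z(Q^{-j})\leq \frac{(1+Q^{-3/2})^{2g}}{(1-Q^{-2})(1-Q^{-1})}\leq Q^{g+2}.
\]
Evaluating at $T=Q^{-r-1}$, we find at most $Q^{(r+1)d+r(g+2)}$ bundles. Each has at most $Q^{r^2\nu}$ trivializations over $N$. Finally,
$(r+1)r^2(2g+\nu)+r(g+2)+r^2\nu\leq5r^3(g+\nu+1)$.
\end{proof}

\begin{prop}\label{size}
Let $V$ be as in \ref{lafforgue}, with Artin conductor of degree at most $\nu$, and let $h$ be as in \ref{count}.
\begin{enumerate}
\item The Frobenius polynomials of $V$ have coefficients in a number field of degree at most $2h$.
\item If $\gamma$ is an eigenvalue of $F_x$ on $V$, the numbers $Q^{(r-1)\deg(x)/2}\gamma^{\pm1}$ are algebraic integers.
\item The order of $\det V$ is at most $h$.
\end{enumerate}
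\end{prop}

\begin{proof}
The cusp forms with integer values are a lattice in the space of \ref{count}, stable under the Hecke operators. So the Hecke eigenvalues $t_{x,i}$ attached to $V$ are algebraic integers, and they generate a field of degree at most $h$. Put $Q_x=Q^{\deg x}$. The $i$-th elementary symmetric function of the numbers $Q_x^{(r-1)/2}\gamma$ is $Q_x^{i(i-1)/2}t_{x,i}$. Adjoining $\sqrt Q$ gives (1). The same formula, applied to $V$ and to $V^\vee$, gives (2).

The powers of $\det V$ are normalized, and their conductors divide that of $V$. So (3) follows from \ref{count} in rank one.
\end{proof}

\subsection{An analogue of Weil II modulo $\ell$}

Every element of $\Fl^\times$ is the reduction of a root of unity. A weight modulo $\ell$ therefore has a meaning only when the size of the lift is limited.

\begin{defi}\label{weight}
For an integer $t\geq1$, let $\W_t$ be the set of algebraic numbers $\beta$ of degree at most $q^t$ such that $q^t\beta$ is an algebraic integer. We have $\W_t\cdot\W_{t'}\subset\W_{t+t'}$.

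An element $\alpha\in\Fl$ has \emph{weight $\leq w$ and size $\leq t$} if there are an integer $m$ with $1\leq m\leq t$ and a number $\beta\in\W_t$ such that $\alpha^m=\bar\beta$ and every complex conjugate of $\beta$ has absolute value at most $q^{mw/2}$.
\end{defi}

\begin{lemm}\label{liouville}
Let $j\in\{1,2\}$ and $w<2j$. If $\ell>q^{q^{3t}}$, no element of weight $\leq w$ and size $\leq t$ is equal to $q^j$.
\end{lemm}

\begin{proof}
Suppose that one is, and take $m$ and $\beta$ as in \ref{weight}. The number $q^t(q^{jm}-\beta)$ is an algebraic integer with reduction zero. It is nonzero because $w<2j$. Its norm is thus a nonzero multiple of $\ell$. The absolute value of this norm is at most $(2q^{3t})^{q^t}\leq q^{q^{3t}}$, a contradiction.
\end{proof}

\begin{vide}\label{dejong}
We use the following consequence of \cite[Theorem 3.5]{dJ} and \cite{Ga}. Let $W$ be a geometrically irreducible $\Fl$-local system on a smooth geometrically connected curve over a finite field of characteristic $p$. Suppose that the rank of $W$ is prime to $\ell$. Then $W$ is the reduction of a lattice in a $\Ql$-local system $V$ on the same curve, whose determinant is the Teichm\"uller lift of $\det W$.

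The local system $V$ is geometrically irreducible, and it is normalized if $W$ is. It has the same Swan conductors as $W$, since wild inertia groups are pro-$p$.
\end{vide}

\begin{prop}\label{weilmodl}
Let $S$ be a smooth affine geometrically connected curve over $k$, let $c\in S(k)$, and let $\FF$ be an $\Fl$-local system on $S$. Let $a<\ell$ be an integer which bounds the genus of $S$, its number of punctures, the rank of $\FF$ and $\Sw(\FF)$. Suppose that the eigenvalues of $F_c$ on $\FF$ have weight $\leq w$ and size $\leq t$.
\begin{enumerate}
\item The eigenvalues of $F$ on $H^1_c(S_{\kb},\FF)$ have weight $\leq w+1$ and size $\leq26a^6t$.
\item The eigenvalues of $F$ on $H^2_c(S_{\kb},\FF)$ have weight $\leq w+2$ and size $\leq t$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (2) holds because $H^2_c(S_{\kb},\FF)$ is a quotient of $\FF_{\bar c}(-1)$.

For (1), the long exact sequence of cohomology reduces us to the case where $\FF$ is irreducible. By Clifford theory, $\FF$ is then the direct image of a geometrically irreducible local system $W$ on $S_{\F_Q}$, where $Q=q^m$ and $m\leq a$. Let $\alpha$ be an eigenvalue of $F$ on $H^1_c(S_{\kb},\FF)$. Then $\alpha^m$ is an eigenvalue of $F^m$ on $H^1_c(S_{\kb},W)$. Choose an eigenvalue of $F_c^m$ on $W$. It has the form $\gamma^m$, where $\gamma$ is an eigenvalue of $F_c$ on $\FF$.

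We claim that $\alpha^m/\gamma^m$ is the reduction of some $\beta\in\W_{25a^6}$ whose conjugates have absolute value at most $Q^{1/2}$. This ratio does not change when $W$ is twisted by a character of the Galois group of $\F_Q$. So we may assume that $W$ is normalized. Let $V$ be a lift of $W$ as in \ref{dejong}, with lattice $V^\circ$.

Either $W$ has no geometric coinvariants, or $W$ and $V$ are constant of rank one. In both cases $H^2_c(S_{\kb},V^\circ)$ is torsion free. So is $H^1_c(S_{\kb},V^\circ)$, because $H^0_c(S_{\kb},W)=0$. Hence $\alpha^m$ is the reduction of an eigenvalue $\tilde\alpha$ of $F^m$ on $H^1_c(S_{\kb},V)$. Likewise $\gamma^m$ is the reduction of an eigenvalue $\tilde\gamma$ of $F_c^m$ on $V$. Put $\beta=\tilde\alpha/\tilde\gamma$.

Let $r\leq a$ be the rank of $V$. Its conductor has degree at most $a+a^2$, so \ref{size} applies with
\[
h\leq Q^{5a^3(a+1)^2}\leq q^{20a^6}.
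\]
The polynomial $\det(1-TF^m\mid H^1_c(S_{\kb},V))$ is the $L$-function of $V$, multiplied by $1-QT$ if $V$ is constant. Its coefficients therefore lie in the number field of \ref{size}(1), and $Q^{(r-1)/2}\tilde\alpha$ is an algebraic integer by \ref{size}(2). Its degree is at most $4a^2$, by the Grothendieck--Ogg--Shafarevich formula. It follows that $Q^{r-1}\beta$ is an algebraic integer, and that the degree of $\beta$ is at most $2h\cdot4a^2\cdot a\leq q^{25a^6}$. Thus $\beta\in\W_{25a^6}$. Since $V$ is pure of weight $0$, the conjugates of $\beta$ have absolute value at most $Q^{1/2}$ by \cite[3.3.1]{De}. This proves the claim.

By hypothesis $\gamma^{m'}=\bar\beta'$, with $m'\leq t$ and $\beta'\in\W_t$ as in \ref{weight}. Then $\alpha^{mm'}$ is the reduction of $\beta^{m'}\beta'^{\,m}$. This number lies in $\W_{25a^6t+at}$, and its conjugates have absolute value at most $q^{mm'(w+1)/2}$.
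\end{proof}

\section{Lifting of local systems on smooth varieties}

From now on, $\overline X$ is a smooth projective geometrically connected variety over $k$ of dimension at least $2$. We fix a strict normal crossings divisor $D$, possibly empty, and put $X=\overline X\setminus D$. We also fix an integer $r\geq2$.

\subsection{Pencils}

\begin{defi}\label{presentation}
A \emph{presentation} of $X$ consists of the following data, defined over $k$.
\begin{enumerate}
\item A surface $\overline Y\subset\overline X$, obtained by successive smooth ample sections transversal to the strata of $D$. If $X$ is a surface, then $\overline Y=\overline X$.
\item A pencil $(\overline Y_u)_{u\in\P^1}$ of ample divisors on $\overline Y$, whose base scheme is finite, reduced and disjoint from $D$.
\item An open subset $U\subsetneq\P^1$ containing $0$, over which the members are smooth and transversal to the strata of $D$.
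\item A rational point $x_0$ of $\overline Y_0\setminus D$ which is not a base point.
\end{enumerate}
We put $Y=\overline Y\cap X$ and $C=\overline Y_0\cap X$. We write $Z\subset Y$ for the trace on $Y$ of the union of the members $\overline Y_u$ with $u\notin U$, and $Y^\circ=Y\setminus Z$. The pencil gives a morphism $f:Y^\circ\to U$. Its fibre $C^\circ=f^{-1}(0)$ is $C$ minus the base points, and is affine.

Let $g$ be the genus of $C^\circ$, let $s$ be its number of punctures, and let $\delta$ be the number of punctures of $U$. We put
\[
\kappa=\max\bigl(r,\ g,\ s,\ \delta,\ |\chi_c(Y^\circ_{\kb})|\bigr),\qquad B=q^{\,q^{(2\kappa)^{35}}}.
\]
\end{defi}

By Bertini's theorem, $X$ has a presentation after a finite extension of $k$, and one can be found by trying sections in turn. We suppose that a presentation is given over $k$.

\begin{vide}\label{tame}
A local system on $X$ is \emph{tame} if it is tamely ramified along $D$. Equivalently, its pullback to every smooth curve is tame \cite{KS}. We write $\pi_1^t$ for the tame fundamental group. We shall use the following facts, in which $A$ is a tame $\Fl$-local system on $X$.
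\begin{enumerate}
\item The map $\pi_1^t(C)\to\pi_1^t(X)$ is surjective and the map $\pi_1^t(Y)\to\pi_1^t(X)$ is bijective, both over $k$ and over $\kb$ \cite{EKi}.
\item The restriction $H^i(X_{\kb},A)\to H^i(Y_{\kb},A)$ is injective for $i\leq2$. This is the weak Lefschetz theorem. It applies because the derived direct image of $A$ on $\overline X$ commutes with restriction to a transversal section \cite[Th.~finitude, Appendice, 1.3.3]{SGA}.
\item The sheaves $R^if_!A$ are lisse on $U$, by the same reference. Indeed, $f$ is the complement of a finite \'etale divisor in a smooth proper family of curves.
\item We have $\chi_c(Y^\circ_{\kb},A)=\mathrm{rank}(A)\,\chi_c(Y^\circ_{\kb})$ \cite{Il}.
\end{enumerate}
\end{vide}

\begin{nota}\label{sigma}
For $T=X$ or $C$, and $\Lambda=\Ql$ or $\Fl$, we write $\Sigma(T,\Lambda)$ for the set of isomorphism classes of $\Lambda$-local systems of rank $r$ on $T$ which are tame, geometrically irreducible, and normalized at $x_0$. The last condition can always be met by a constant twist. By \ref{tame}(1), restriction gives an injection $\Sigma(X,\Lambda)\hookrightarrow\Sigma(C,\Lambda)$.

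\emph{In the rest of the paper we assume that $\ell>B$.} In particular $\ell>4\kappa^3$. Moreover, \ref{liouville} applies to every $t\leq10^8\kappa^{35}$.
\end{nota}

\subsection{Vanishing of the obstructions}

\begin{lemm}\label{ratios}
Let $V\in\Sigma(C,\Ql)$, let $x$ be a closed point of $C$, and let $n\leq\kappa^2$ be a multiple of $\deg x$. The ratio of two eigenvalues of $F_x^{n/\deg x}$ on $V$ lies in $\W_{11\kappa^5}$, and its conjugates have absolute value $1$.
\end{lemm}

\begin{proof}
The conductor of $V$ has degree at most $rs\leq\kappa^2$. So \ref{size} applies with $h\leq q^{10\kappa^5}$. The ratio has degree at most $2hr^2\leq q^{11\kappa^5}$. It becomes an algebraic integer after multiplication by $q^{n(r-1)}$, and $n(r-1)\leq\kappa^3$. The last assertion is the purity of $V$.
\end{proof}

\begin{lemm}\label{member}
Let $A$ be a tame $\Fl$-local system of rank at most $\kappa^2$ on $C^\circ$. Suppose that the eigenvalues of $F_{x_0}$ on $A$ have weight $\leq0$ and size $\leq22\kappa^5$. Then the eigenvalues of $F$ on $H^1_c(C^\circ_{\kb},A)$ have weight $\leq1$ and size $\leq572\,\kappa^{17}$. In particular none of them equals $q$.
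\end{lemm}

\begin{proof}
Apply \ref{weilmodl} with $a=\kappa^2$, and then \ref{liouville}.
\end{proof}

\begin{prop}\label{residual}
For every $V\in\Sigma(C,\Ql)$, the semisimplified reduction $\overline V$ is geometrically irreducible.
\end{prop}

\begin{proof}
Suppose not, and put $A=\End^0\overline V$. The local system $\overline V$ is geometrically semisimple and $\ell$ does not divide $r$. Hence $A$ has nonzero geometric coinvariants, that is, $H^2_c(C^\circ_{\kb},A)\neq0$. An eigenvalue of $F$ on this group has the form $q\varepsilon$, where $\varepsilon$ is an eigenvalue of $F_{x_0}$ on $A$.

The $L$-function of $\End^0V$ on $C^\circ$ is a polynomial, because $V$ is geometrically irreducible. Its reduction is the $L$-function of $A$. The trace formula modulo $\ell$ \cite[Fonctions $L$ mod $\ell^n$]{SGA} then shows that $\det(1-TF\mid H^2_c)$ divides $\det(1-TF\mid H^1_c)$. So $q\varepsilon$ is an eigenvalue of $F$ on $H^1_c(C^\circ_{\kb},A)$.

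Let $A'$ be the constant twist of $A$ by $\varepsilon^{-1}$. Then $q$ is an eigenvalue on $H^1_c(C^\circ_{\kb},A')$. Each eigenvalue of $F_{x_0}$ on $A'$ is the reduction of a product of two ratios as in \ref{ratios}. This contradicts \ref{member}.
\end{proof}

\begin{theo}\label{vanishing}
Let $T=X$ or $C$, let $W\in\Sigma(T,\Fl)$, and put $A=\End^0W$. Then $H^i(\pi_1(T),A)=0$ for $i\leq2$.
\end{theo}

\begin{proof}
For $i\leq2$, the group $H^i(\pi_1(T),A)$ embeds in $H^i(T,A)$. By the Hochschild--Serre sequence, it is enough to show that $1$ is not an eigenvalue of $F$ on $H^i(T_{\kb},A)$ for $i\leq2$.

The restriction of $W$ to $C$ is geometrically irreducible. Since $\ell$ does not divide $r$, the local system $A$ is self-dual. On $C^\circ$ it has neither geometric invariants nor geometric coinvariants. By \ref{dejong}, $W|_C$ is the reduction of some $V\in\Sigma(C,\Ql)$. So \ref{ratios} describes the Frobenius eigenvalues of $A$ at the points of $C$, and \ref{member} applies to $A$.

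\smallskip
\emph{Step 1: the curve.} The groups $H^0(C_{\kb},A)$ and $H^2(C_{\kb},A)$ vanish. The group $H^1(C_{\kb},A)$ embeds in $H^1(C^\circ_{\kb},A)$, which is dual to $H^1_c(C^\circ_{\kb},A)(1)$. By \ref{member}, it does not have the eigenvalue $1$. This settles the case $T=C$. Suppose now that $T=X$.

\smallskip
\emph{Step 2: the good part of the pencil.} The sheaves $R^0f_!A$ and $R^2f_!A$ are lisse and vanish at $0$, so they vanish. Put $\FF=R^1f_!A$. Then
\[
H^2_c(Y^\circ_{\kb},A)=H^1_c(U_{\kb},\FF),\qquad H^3_c(Y^\circ_{\kb},A)=H^2_c(U_{\kb},\FF),\qquad H^4_c(Y^\circ_{\kb},A)=0.
\]
The rank of $\FF$ is $R=(r^2-1)(2g-2+s)\leq3\kappa^3$. The sheaf $\FF$ may be wildly ramified. However, \ref{tame}(4) and the Grothendieck--Ogg--Shafarevich formula give
\[
\Sw(\FF)=R\,(2-\delta)+(r^2-1)\,\chi_c(Y^\circ_{\kb})\leq4\kappa^3.
\]
The stalk of $\FF$ at the rational point $0$ is $H^1_c(C^\circ_{\kb},A)$. Its eigenvalues have weight $\leq1$ and size $\leq572\,\kappa^{17}$.

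We apply \ref{weilmodl} on $U$, with $a=4\kappa^3$. For $j=2,3$, the eigenvalues of $F$ on $H^j_c(Y^\circ_{\kb},A)$ have weight $\leq j$ and size at most
\[
26\cdot(4\kappa^3)^6\cdot572\,\kappa^{17}\leq10^8\kappa^{35}.
\]
By \ref{liouville}, none of them equals $q^2$. By Poincar\'e duality, $1$ is not an eigenvalue on $H^i(Y^\circ_{\kb},A)$ for $i\leq2$.

\smallskip
\emph{Step 3: the removed members.} Give $Z$ its reduced structure, and let $Z'$ be its smooth locus. By purity, $H^i_Z(Y_{\kb},A)$ vanishes for $i\leq1$, and
\[
H^2_Z(Y_{\kb},A)=H^0(Z'_{\kb},A)(-1).
\]
An irreducible component of a member of the pencil meets every other member, because the members are ample. So it contains a base point. Every member is smooth at the base points, because the base scheme is reduced. A section of $A$ over $Z'_{\kb}$ extends to the normalization of $Z_{\kb}$, and is determined there by its value at one point of each component. We obtain an $F$-equivariant injection
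\[
H^0(Z'_{\kb},A)\hookrightarrow P:=\bigoplus_{(x,u)}A_x,
\]
where $x$ runs over the geometric base points and $u$ over the punctures of $U$.

There are at most $s\delta\leq\kappa^2$ pairs $(x,u)$, and all the base points lie on $C$. Let $\alpha$ be an eigenvalue of $F$ on the part of $P$ indexed by an orbit of length $n$. Then $\alpha^n$ is the reduction of a ratio as in \ref{ratios}. So $\alpha$ has weight $\leq0$ and size $\leq11\kappa^5$, and $\alpha\neq q$ by \ref{liouville}. As $P$ is self-dual, $q^{-1}$ is not an eigenvalue on $P$ either. Hence $1$ is not an eigenvalue on $H^2_Z(Y_{\kb},A)$.

\smallskip
By Steps 2 and 3 and the localization sequence, $1$ is not an eigenvalue on $H^i(Y_{\kb},A)$ for $i\leq2$. We conclude with \ref{tame}(2).
\end{proof}

\subsection{Reduction and extension}

\begin{theo}\label{reduction}
Let $\ell>B$ and let $T=X$ or $C$. Reduction induces a bijection
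\[
\Sigma(T,\Ql)\xrightarrow{\ \sim\ }\Sigma(T,\Fl).
\]
If $W\in\Sigma(T,\Fl)$ is defined over a finite field $\F$, its lift is defined over the ring of Witt vectors $\mathrm{W}(\F)$.
\end{theo}

\begin{proof}
The map is well defined by \ref{residual} and \ref{tame}(1).

Let $W\in\Sigma(T,\Fl)$ be defined over $\F$. Consider the deformations of $W$, as a representation of $\pi_1(T)$, whose determinant is the Teichm\"uller lift of $\det W$. Their tangent space is $H^1(\pi_1(T),\End^0W)$, and their obstructions lie in $H^2(\pi_1(T),\End^0W)$. Both groups vanish by \ref{vanishing}. So the universal deformation ring is $\mathrm{W}(\F)$ \cite{Ma}. The universal deformation is geometrically irreducible and normalized. It is tame because the kernel of $\GL_r(\mathrm{W}(\F))\to\GL_r(\F)$ is pro-$\ell$. This proves surjectivity.

Let $V\in\Sigma(T,\Ql)$ be any lift of $W$. By \ref{size}(3) and \ref{tame}(1), the order of $\det V$ is at most $q^{10\kappa^5}<\ell$. So $\det V$ is the Teichm\"uller lift of $\det W$. A lattice in $V$ is therefore obtained from the universal deformation by extension of scalars. This proves injectivity.
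\end{proof}

\begin{coro}\label{extension}
Let $\ell>B$ and $V\in\Sigma(C,\Ql)$. Then $V$ extends to a tame local system on $X$ if and only if its reduction $\overline V$ does.
\end{coro}

\begin{proof}
The condition is necessary. Conversely, a tame extension of $\overline V$ belongs to $\Sigma(X,\Fl)$, so it has a lift $V'\in\Sigma(X,\Ql)$. The local systems $V'|_C$ and $V$ have the same reduction. They are isomorphic by \ref{reduction} for $C$.
\end{proof}

\begin{coro}\label{monodromy}
Let $\ell>B$ and $V\in\Sigma(X,\Ql)$. The monodromy group of $V$ is infinite if and only if $\ell$ divides the order of the monodromy group of $\overline V$.
\end{coro}

\begin{proof}
The group $\GL_r(\mathrm{W}(\F))$ has no element of order $\ell$, since $\ell-1>r$. So a finite monodromy group has order prime to $\ell$, and so has its reduction. Conversely, suppose that the monodromy group of $\overline V$ has order prime to $\ell$. Then $\overline V$ lifts to a representation of this finite group. The lift belongs to $\Sigma(X,\Ql)$, so it is $V$.
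\end{proof}

\section{Effective classification of tame overconvergent $F$-isocrystals}

\subsection{Link with $F$-isocrystals}

\begin{vide}\label{companions}
We take overconvergent $F$-isocrystals with coefficients in $\Qp$, as in \cite{Ab}. Such an object is \emph{tame} if its pullback to every smooth curve has irregularity zero at infinity. It is \emph{geometrically irreducible} if it stays irreducible over every finite extension of $k$. We define $\Sigma^\dagger(T)$, for $T=X$ or $C$, as in \ref{sigma}.

Two objects are \emph{companions} if their Frobenius polynomials have algebraic coefficients and agree at every closed point. On a smooth variety over $k$, this relation is a bijection between the irreducible overconvergent $F$-isocrystals and the irreducible $\Ql$-local systems, both with determinant of finite order. This is due to Abe \cite{Ab} for curves, and to Abe--Esnault \cite{AE} and Kedlaya \cite{Ke22,Ke2} in general. For $\ell$-adic objects, the algebraicity and the existence of Galois conjugates are in \cite{La,Dr}.

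The bijection commutes with finite extensions of $k$, so it preserves geometric irreducibility. Companions on a curve have the same $L$-function, hence the same Euler characteristic, hence the same total Swan conductor. So it also preserves tameness. We obtain bijections $\Sigma^\dagger(T)\simeq\Sigma(T,\Ql)$ for $T=X$ and $C$, compatible with restriction. For $\E\in\Sigma^\dagger(T)$, we write $\overline\E_\ell$ for the reduction of its $\ell$-adic companion.
\end{vide}

\begin{theo}\label{isoc}
Let $\ell>B$. The map $\E\mapsto\overline\E_\ell$ is a bijection from $\Sigma^\dagger(X)$ onto $\Sigma(X,\Fl)$. An object $\E\in\Sigma^\dagger(C)$ extends to a tame overconvergent $F$-isocrystal on $X$ if and only if the finite Galois cover of $C$ defined by $\overline\E_\ell$ extends to a tame Galois cover of $X$.
\end{theo}

\begin{proof}
This follows from \ref{companions}, \ref{reduction} and \ref{extension}.
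\end{proof}

\subsection{Computation of the list}

We use the standard effective constructions of algebraic geometry over a computable field, such as normalization, decomposition into components and elimination of quantifiers; see \cite{MO}. In particular, given a finite cover by equations, one can decide whether it is \'etale and tame, and one can compute its field of constants and its Frobenius classes. We take the embedding of $\overline\Q$ into $\Ql$ to be computable.

\begin{lemm}\label{covers}
Let $G$ be a finite group, and let $T$ be $X$ or a smooth curve over a finite field. The tame $G$-torsors on $T$ are finite in number, and one can compute a complete list of them.
\end{lemm}

\begin{proof}
Consider first a smooth curve over a computable perfect field. By the Hurwitz formula, its tame covers of degree at most $|G|$ have bounded genus. By Riemann--Roch, these covers and the isomorphisms between them are defined by equations of computably bounded degree. Over a finite field there are finitely many such equations, which settles the case of a curve.

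Over an algebraically closed field, the assertion that a given finite list of these covers is complete is a first order sentence. It can therefore be decided. A complete finite list exists, because the tame fundamental group is topologically finitely generated \cite[XIII]{SGA1}. So one is found by trial.

Now let $K=k(U)$, let $Y_K$ be the generic member of the pencil with $D$ removed, and choose a geometric base point $b$. We compute the connected tame covers of $Y_{\overline K}$ of degree at most $|G|$, each with a point above $b$. Let $K'$ be a finite extension of $K$ over which all these pointed covers are defined, and which contains the extension of degree $|G|$ of $k(b)$. Let $L$ be a finite normal extension of $k(Y)$ containing the function fields of all these covers over $K'$.

A tame $G$-torsor on $Y$ has a $K'$-rational point above $b$. The connected component of this point over $Y_{K'}$ is a geometrically connected pointed tame cover. It is isomorphic over $\overline K$ to a member of our list. Isomorphisms of connected pointed covers are unique, so this one is defined over $K'$. Hence the torsor becomes trivial over $L$.

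We run through the homomorphisms $\mathrm{Aut}(L/k(Y))\to G$ and keep those which are unramified and tame on $Y$. This gives the list for $Y$. By \ref{tame}(1), each of these torsors extends uniquely to a tame torsor on $X$, and the extension is found by trial.
\end{proof}

\begin{theo}\label{algorithm}
There is an algorithm which takes $X$, a presentation and the integer $r$, and which does the following.
\begin{enumerate}
\item It lists the finite sets $\Sigma^\dagger(X)$ and $\Sigma^\dagger(C)$, together with the restriction map between them. In particular it decides which elements of $\Sigma^\dagger(C)$ extend to $X$.
\item Given an element of either list and a closed point, it computes the Frobenius polynomial exactly, as an element of $\overline\Q[T]$.
\item It decides which elements of $\Sigma^\dagger(X)$ have an $\ell$-adic companion with infinite monodromy.
\end{enumerate}
The same holds for $\ell'$-adic local systems, for every prime $\ell'\neq p$.
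\end{theo}

\begin{proof}
Compute $B$ and choose a prime $\ell>B$. Put $n=2q^{10\kappa^5}$, and let $\F$ be the field with $\ell^{n!}$ elements. Let $T=X$ or $C$. By \ref{reduction} and \ref{size}(1), the Frobenius traces on $C$ of an element of $\Sigma(T,\Fl)$ lie in $\F$. By Chebotarev's theorem and \ref{tame}(1), all its traces lie in $\F$. It is therefore defined over $\F$.

Apply \ref{covers} to $G=\GL_r(\F)$. Keep the representations which are normalized and absolutely irreducible on the geometric fundamental group. We obtain $\Sigma(T,\Fl)$, and hence $\Sigma^\dagger(T)$ by \ref{reduction} and \ref{companions}. Restriction is computed on the covers. This proves (1), and (3) follows from \ref{monodromy}.

For (2), let $W\in\Sigma(T,\Fl)$, let $V$ be its lift, and let $x$ be a closed point. For each $j\geq1$, the reduction of $V$ modulo $\ell^j$ is the only deformation of $W$ to $\mathrm{W}(\F)/\ell^j$ with Teichm\"uller determinant. We find it by applying \ref{covers} to $\GL_r(\mathrm{W}(\F)/\ell^j)$. So we can compute the Frobenius polynomial of $V$ at $x$ to any $\ell$-adic precision.

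It remains to confine this polynomial to a known finite set. If $T=C$, put $S=C$. If $T=X$, choose a smooth complete intersection curve in $\overline X$ which passes through $x_0$ and $x$ and is transversal to $D$, and let $S$ be its trace on $X$. Such a curve exists by \cite{Po}, so it is found by trial. By \cite{EKi}, the restriction $V|_S$ is geometrically irreducible. It is also tame and normalized. Then \ref{lafforgue} and \ref{size} bound the degrees, the denominators and the absolute values of the eigenvalues of $F_x$. This leaves a computable finite set of polynomials, and a high enough precision singles out the right one.

The last assertion follows from the existence of companions.
\end{proof}

\subsection{A finite form of Drinfeld's theorem}

The criterion of \ref{isoc} refers to a prime $\ell$. We end with one that mentions only Frobenius polynomials on curves, that is, Hecke eigenvalues.

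\begin{vide}\label{drinfeld}
Let $(P_x)$ be a family of monic polynomials of degree $r$, indexed by a set of closed points of $X$. Let $\varphi:S\to X$ be a morphism from a smooth curve. A local system on $S$ \emph{matches} $(P_x)$ if the following holds for every closed point $y$ of $S$ lying over a point $x$ of the set: the eigenvalues of $F_y$ are the roots of $P_x$ raised to the power $[k(y):k(x)]$. This condition can be written in terms of the coefficients of the polynomials, so it makes sense over any commutative ring.

We use Drinfeld's theorem \cite[Theorem 2.5]{Dr} in the following form. Let $O$ be the ring of integers of a finite extension of $\Q_\ell$. Let $(P_x)$ be indexed by all the closed points of $X$, with coefficients in $O$ and unit constant terms. Suppose that the normalization of every integral closed curve in $X$ carries a tame local system of free $O$-modules of rank $r$ which matches $(P_x)$. Then the $P_x$ are the Frobenius polynomials of a $\Ql$-local system on $X$.
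\end{vide}

\begin{theo}\label{finitedrinfeld}
From $X$, a presentation and $r$, one can compute a finite set $\Xi$ of closed points of $X$ and finitely many smooth curves $S_1,\dots,S_m\to X$ with the following property. Let $\E\in\Sigma^\dagger(C)$, and let $E$ be the number field generated by the coefficients of its Frobenius polynomials. The following are equivalent.
\begin{enumerate}
\item The object $\E$ extends to a tame overconvergent $F$-isocrystal on $X$.
\item There is a family $(P_x)_{x\in\Xi}$ of polynomials over $E$ which is matched by $\E$ and, on each $S_i$, by a tame overconvergent $F$-isocrystal of rank $r$. The latter is required to have Frobenius polynomials with coefficients in $E$, whose roots are units outside $p$.
\end{enumerate}
\end{theo}

\begin{proof}
We first show that (1) implies (2), whatever the points and the curves. The extension of $\E$ lies in $\Sigma^\dagger(X)$, and so do its Galois conjugates. Restriction to $C$ is injective on $\Sigma^\dagger(X)$. So the extension is equal to its conjugates over $E$, and its Frobenius polynomials have coefficients in $E$. Their roots are units outside $p$, by \ref{size}(2) applied on the curves used in the proof of \ref{algorithm}. The pullbacks of the extension to the $S_i$ then satisfy (2).

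By \ref{algorithm}, we know the finitely many $\E$ which do not extend. It is enough to find, for each of them, points and curves for which (2) fails. We then take the union over all these $\E$.

Fix such an $\E$. Take $\ell$ and $\F$ as in the proof of \ref{algorithm}, and let $V$ be the $\ell$-adic companion of $\E$. The completion of $E$ is contained in $\mathrm{W}(\F)[1/\ell]$. Let $O$ be the ring of Witt vectors of the extension of degree $r!$ of $\F$. This extension splits every central simple algebra of index at most $r$ over $\mathrm{W}(\F)[1/\ell]$. So a semisimple representation of rank $r$ with characteristic polynomials over $\mathrm{W}(\F)$ can be realized over $O$; see \cite[\S2]{Dr}. In particular this applies to the $\ell$-adic companions of the objects in (2).

Let $\Xi$ be a finite set of closed points, let $S_1,\dots,S_m$ be normalizations of integral closed curves in $X$, and let $j\geq1$. By a \emph{solution modulo $\ell^j$} we mean the following data:
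\begin{itemize}
\item a family $(P_x)_{x\in\Xi}$ over $O/\ell^j$, with unit constant terms, matched by $V$ modulo $\ell^j$;
\item for each $i$, a tame representation $\pi_1(S_i)\to\GL_r(O/\ell^j)$ which matches $(P_x)$.
\end{itemize}
We only consider sets $\Xi$ each of whose points is a smooth point of the image of some $S_i$. Then data as in (2) give a solution modulo $\ell^j$. By \ref{covers}, the solutions form a finite set which we can compute.

Suppose that this set is nonempty for every choice of $\Xi$, of the $S_i$ and of $j$. A filtered inverse limit of nonempty finite sets is nonempty, so we obtain a family as in \ref{drinfeld}. Let $V'$ be the resulting local system on $X$. By Chebotarev's theorem, its pullback to any curve has tame semisimplification. So $V'$ is tame, as wild inertia acts through finite groups. For the same reason $V'|_C$ has semisimplification $V$, and hence is isomorphic to $V$. By \ref{companions}, $\E$ extends to $X$, contrary to our assumption.

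So some choice of $\Xi$, of the $S_i$ and of $j$ has no solution, and we find one by trial. For these points and curves, (2) fails.
\end{proof}

\end{document}
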